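\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Detonation from an arbitrary igniter: convergence to the Chapman--Jouguet front and the Taylor--Zeldovich wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider planar, cylindrical and spherical detonations in the classical model, where the reaction is instantaneous and the products obey the full Euler equations of a polytropic gas. According to the Chapman--Jouguet hypothesis, a detonation that is not pushed by a piston forgets how it was ignited: the front settles at the minimal speed, and the flow behind it approaches the self-similar wave of Taylor and Zeldovich. For large data this has rested on formal asymptotics and computations. We prove it for every global entropy solution, with no smallness or bounded variation assumptions, for every adiabatic exponent and every heat release. The relative energy of the solution with respect to the self-similar wave stays bounded, which is optimal. In the cylindrical and spherical cases the distance between the front and a suitable Chapman--Jouguet front tends to zero. The proof adapts a construction from oil displacement theory \cite{MR}: we prescribe the Jouguet state along the actual front and fill the area behind it with characteristics. The flow obtained in this way is not a solution, but its error is always smaller than the dissipation at the front.
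\end{abstract}

\section{Introduction}
In the oldest theory of detonation the reaction zone is replaced by a discontinuity, which runs into an explosive at rest and leaves an inert gas behind \cite{CF,LL}. For a symmetric flow in dimension $d=m+1$ this gas is described by the system
\begin{equation}\label{eq:euler}
\begin{cases}
(r^m\rho)_t+(r^m\rho u)_r=0,\\
(r^m\rho u)_t+(r^m(\rho u^2+p))_r=mr^{m-1}p,\\
(r^mE)_t+(r^m(E+p)u)_r=0,
\end{cases}
\qquad 0<r<R(t).
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, $p$ is the pressure, $E$ is the total energy density, and $R$ is the unknown position of the front. The values $d=1,2,3$ correspond to a tube closed at one end, a cylindrical wave and a spherical wave. At the initial time the area $r<R_0$ contains gas in an arbitrary state, which we call the \emph{igniter}.

The jump conditions allow any front speed $\sigma=\dot R$ that is not less than a certain value $D$. Chapman \cite{Chapman} and Jouguet \cite{Jouguet} postulated that a free detonation selects $\sigma=D$. Zeldovich \cite{Zeldovich} and Taylor \cite{Taylor} found the self-similar flow behind such a front. A strong igniter, however, makes the front \emph{overdriven}, that is, $\sigma>D$. It also creates shocks, which may reflect from the centre and overtake the front later. The hypothesis is therefore a statement about large times: \emph{whatever the igniter, $R(t)/t\to D$ and the flow approaches the Taylor--Zeldovich wave.}

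Levin and Chernyi \cite{LC} described the decay of a slightly overdriven front by formal asymptotics. Approximate and numerical solutions for ignition by a point explosion are collected in \cite{Korobeinikov}. The rigorous results known to us concern other regimes. Colombo and Corli \cite{CC} constructed global planar solutions that are close to a Chapman--Jouguet detonation in total variation. Curved strong detonations were constructed locally in time in \cite{CJLW}. A scalar analogue is studied in \cite{Levy}, detonations supported by a piston in \cite{ZY}, and the long-time stability of radial rarefactive flows of an inert gas in \cite{ElKatri}. We know of no proof of the hypothesis for \eqref{eq:euler} with large data, and for $d\geq2$ of none even with data close to the Taylor--Zeldovich wave.

We prove the hypothesis for all global entropy solutions (Theorem~\ref{thm:main}). More precisely, we show that
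\[
\int_{R_0}^\infty\Big(1-\frac D\sigma\Big)^{3/2}R^{d-1}\,dR<\infty,\qquad
R(t)=\begin{cases}Dt+o(t^{1/3}),&d=1,\\ D(t+t_\infty)+o(t^{1-2d/3}),&d\geq2,\end{cases}
\]
and that the mean deviation of the flow from the Taylor--Zeldovich wave is $O(t^{-d/2})$. We also prove that this wave is the only solution ignited at a point without additional energy (Theorem~\ref{thm:point}). These are statements about every solution that exists. We do not prove the existence of global entropy solutions with large data. Nor do we prove the finer prediction of \cite{LC} that for $d\geq2$ the speed becomes exactly $D$ after a finite time.

We use the relative entropy method of Dafermos and DiPerna \cite{Dafermos,DiPerna}. The difficulty is that for $d\geq2$ the Taylor--Zeldovich wave cannot be continued beyond $r=Dt$, while the actual front is ahead of this line. Shifting the wave, as is done for shocks in \cite{LV}, produces an error that we can absorb only if the overdrive is already known to be small on average. The way around this comes from the work of Matveenko and Rastegaev \cite{MR} on polymer slug injection. They fill the gap next to a curved front with characteristics that start from the front with the Jouguet state. Taking a state variable as the parameter, they split the characteristic system into an equation for the state and a quadrature for the position, and deduce from monotonicity that the curves do not cross. We carry out this construction for the continuity equation along an arbitrary, possibly overdriven, front. The resulting flow violates only the momentum equation, and the splitting makes its error explicit. The error collected along each characteristic turns out to be at most nine tenths of what is dissipated at the point of the front where that characteristic starts.

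The rest of the text is arranged as follows. Sect.~\ref{sec:restr} fixes the assumptions on the gas. Sect.~\ref{sec:adm} describes the admissible fronts and defines the class of solutions. Sect.~\ref{sec:lagr} uses the Lagrange coordinate to locate the gas of the igniter. Sect.~\ref{sec:TZ} contains estimates for the Taylor--Zeldovich wave, and Sect.~\ref{sec:rel} derives the relative energy inequality. In Sect.~\ref{sec:main} we construct the comparison flow and prove the main theorem. Sect.~\ref{sec:ex} treats two examples: the point explosion, and a solution showing that the energy bound is optimal.

\section{Restrictions on the model}\label{sec:restr}
The formulation \eqref{eq:euler} presumes that:
\begin{itemize}
\item the reaction is instantaneous and complete;
\item viscosity and heat conduction are negligible;
\item the explosive is undisturbed until the front arrives.
\end{itemize}
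We make two assumptions on the media.
\begin{itemize}
\item[(G1)] The gas behind the front is polytropic with an exponent $\gamma>1$:
\[
p=\rho\theta,\qquad E=\tfrac12\rho u^2+c_vp,\qquad c_v=\frac1{\gamma-1},\qquad c_p=c_v+1.
\]
Its enthalpy is $h=c_p\theta$, and its sound speed is $c=\sqrt{\gamma\theta}$.
\item[(G2)] The explosive is at rest. It has constant density $\rho_0>0$, pressure $p_0=\rho_0\theta_0\geq0$ and specific energy $e_0=c_v\theta_0+q$, where $q>0$.
\end{itemize}
The dimension $d\geq1$ is arbitrary. By $C$ and $k$ we denote large and small positive constants, which may change from line to line and never depend on time.

\section{Admissible solutions of the detonation problem}\label{sec:adm}
\subsection{Admissible fronts}
The state behind a detonation front of speed $\sigma>0$ has $u>0$ and satisfies the Rankine--Hugoniot conditions
\begin{equation}\label{eq:RH}
\rho(\sigma-u)=\rho_0\sigma,\qquad p-p_0=\rho_0\sigma u,\qquad \rho_0\sigma\big(c_v\theta+\tfrac12u^2-e_0\big)=pu.
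\end{equation}
The first two give $\theta=(\theta_0+\sigma u)(1-u/\sigma)$, and then the third becomes
\begin{equation}\label{eq:hug}
\sigma-\frac{\gamma\theta_0}\sigma=\frac{\gamma+1}2\Big(u+\frac{u_J^2}u\Big),\qquad u_J=\sqrt{\frac{2q(\gamma-1)}{\gamma+1}}.
\end{equation}
Hence $\sigma$ attains its minimum $D$ at $u=u_J$. This is the \emph{Jouguet state}, and we mark its parameters with the index $J$. From \eqref{eq:hug} we get
\[
c^2-(\sigma-u)^2=\tfrac{\gamma+1}2(\sigma-u)(u-u_J^2/u).
\]
Together with $c^2=\gamma(\theta_0/\sigma+u)(\sigma-u)$ this yields
\begin{equation}\label{eq:CJ}
D=u_J+c_J,\qquad \rho_Jc_J=\rho_0D,\qquad c_J\geq\gamma u_J.
\end{equation}
As usual \cite{CF}, a front is admissible if it satisfies the Lax inequality $u+c\geq\sigma$, that is, if $u\geq u_J$. Every $\sigma\geq D$ corresponds to exactly one admissible state. We normalize the entropy by
\begin{equation}\label{eq:s}
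s=c_v\ln(\theta/\theta_J)-\ln(\rho/\rho_J)
\end{equation}
and write $s_+(\sigma)$ for the entropy of that state. Denote
\[
z=1-\frac D\sigma\in[0,1),\qquad \Lambda=\theta_Js_+-u_J^2z,\qquad K=u_J^{3/2}\sqrt{\frac D{\gamma+1}}.
\]

\begin{lemma}\label{lem:hug}
The function $s_+$ increases from $0$ to $+\infty$, and for all $\sigma\geq D$
\[
\Lambda\geq\tfrac{2\sqrt2}3Kz^{3/2}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:RH} we have $c_v\theta=e_0+\theta_0u/\sigma+u^2/2$ and $p\,d(1/\rho)=-(\theta_0+\sigma u)\,d(u/\sigma)$. This gives the classical relation $\theta\,ds_+=c_v\,d\theta+p\,d(1/\rho)=u^2d\sigma/\sigma$, so
\[
D\,\frac{ds_+}{dz}=\frac{\sigma u^2}\theta=u\cdot\frac{\sigma u}{\theta_0+\sigma u}\cdot\frac1{1-u/\sigma}.
\]
For $u\geq u_J$ the speed $\sigma$ increases with $u$. Dividing \eqref{eq:hug} by $u$, we see that $u/\sigma$ increases as well. Thus the product of the last two factors is at least its initial value $Du_J/\theta_J$, and $\theta_J\,ds_+/dz\geq u_Ju$. Since $u\geq u_J\sigma/D=u_J/(1-z)$, the first assertion follows. Next, \eqref{eq:hug} implies
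\[
Dz\leq\sigma-D\leq\frac{\gamma+1}{2u_J}(u-u_J)^2.
\]
Therefore $d\Lambda/dz\geq u_J(u-u_J)\geq K\sqrt{2z}$, and it remains to integrate.
\end{proof}

\subsection{Admissible weak solutions}
Let $R_0>0$. We set the clock so that the initial time is $t_0=R_0/D$. A state is a triple $U=(\rho,u,s)$ with $\rho\geq0$, and its pressure is $p=p_J(\rho/\rho_J)^\gamma e^{s/c_v}$. The igniter $U^{in}$ is any measurable function on $(0,R_0)$ for which
\[
Y=\rho(1+u^2+s^2)+p
\]
is integrable with the weight $r^m$. Let $\Omega=\{t_0\leq t<t_{\max},\ 0\leq r\leq R(t)\}$, where $t_{\max}\leq\infty$. For a Lipschitz function $\varphi$ with compact support in $[t_0,t_{\max})\times[0,\infty)$ and a function $g$ of the state we write
\begin{gather*}
\langle g,\varphi\rangle=\iint_\Omega\rho g\,(\varphi_t+u\varphi_r)\,r^mdr\,dt+\int_0^{R_0}\rho^{in}g^{in}\varphi(t_0,r)\,r^mdr,\\
\int_\Gamma f=\int_{t_0}^{t_{\max}}f(t,R(t))R^m(t)\,dt,\qquad \dv\varphi=\varphi_r+\frac{m\varphi}r.
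\end{gather*}

\begin{definition}\label{def:sol}
A pair $(R,U)$ is an \emph{admissible solution} if the following holds.
\begin{itemize}
\item[(W1)] $R$ is locally Lipschitz, $R(t_0)=R_0$, and $\sigma=\dot R\geq D$ almost everywhere.
\item[(W2)] $U$ is measurable, $Y$ is bounded on compact subsets of $\Omega\cap\{r>0\}$, and the integral $\int_0^RY r^mdr$ is locally bounded in $t$.
\item[(W3)] Mass and momentum are conserved:
\[
\langle1,\varphi\rangle+\int_\Gamma\rho_0\sigma\varphi=0,\qquad
\langle u,\varphi\rangle+\iint_\Omega p\dv\varphi\;r^mdr\,dt-\int_\Gamma p_0\varphi=0.
\]
The second identity is required only for $\varphi$ vanishing near $r=0$. The energy excess $\int_0^R(E-\rho_0e_0)\,r^mdr$ is nonincreasing on a set of times of full measure containing $t_0$.
\item[(W4)] For every nondecreasing concave Lipschitz function $Z$ and every $\varphi\geq0$
\[
\langle Z(s),\varphi\rangle+\int_\Gamma\rho_0\sigma Z(s_+(\sigma))\varphi\leq0.
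\]
\end{itemize}
The solution is \emph{global} if $t_{\max}=\infty$.
\end{definition}

\begin{remark}
For a piecewise smooth flow, (W3) follows from \eqref{eq:euler} and \eqref{eq:RH}. Condition (W4) holds if the front is admissible and the entropy of particles grows across the shocks. The definition does not require traces. It allows vacuum, and it allows the solution to be unbounded at the centre, as happens when a shock focuses.
\end{remark}

We denote by $T(b)$ the time when the front reaches the radius $b\geq R_0$, and put $T(b)=b/D$ for $0\leq b\leq R_0$. We regard $\sigma$, $z$, $s_+$ and $\Lambda$ also as functions of $b$, with $z=0$ for $b<R_0$. Then
\begin{equation}\label{eq:lead}
b-DT(b)=\int_0^bz\,db'\geq0.
\end{equation}

\section{Lagrange coordinate}\label{sec:lagr}
Every particle that crosses the front receives nonnegative entropy, but the igniter may be colder. In this section we show that the cold gas stays far behind the front. Denote $s_-=\max(-s,0)$, and introduce the Lagrange coordinate (see \cite{Wagner})
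\[
\mu(t,r)=\int_0^r\rho(t,x)\,x^mdx,\qquad \mu_0=\int_0^{R_0}\rho^{in}r^mdr.
\]
By (W2) and (W3), $\mu$ is locally Lipschitz for $r>0$, and
\begin{equation}\label{eq:mu}
d\mu=r^m\rho\,(dr-u\,dt),\qquad \mu(t_0,\cdot)\leq\mu_0,\qquad \mu(t,R)=\mu_0+\frac{\rho_0}d(R^d-R_0^d).
\end{equation}
Applying $\ln x\leq x$ in \eqref{eq:s}, we obtain
\begin{equation}\label{eq:llogl}
\rho\ln_+(\rho/\rho_J)\leq E/\theta_J+\rho s_-,\qquad \rho s\leq E/\theta_J+\rho_J.
\end{equation}
The next lemma is a version of the minimum entropy principle \cite{Tadmor}.

\begin{lemma}\label{lem:cold}
For almost every $t$ the integral $\int_0^R\rho s_-^2r^mdr$ does not exceed its initial value. Moreover, $\rho s_-=0$ almost everywhere on the set $\{\mu>\mu_0\}$.
\end{lemma}
\begin{proof}
In (W4) take $\varphi=\varphi(t)$, and take $Z=-s_-^2$ for $s\geq-n$, continued by its tangent line for $s<-n$. The integral over $\Gamma$ vanishes, since $s_+\geq0$. Letting $n\to\infty$, we get the first assertion.

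By \eqref{eq:llogl} the density is uniformly integrable on compact time intervals, so $\mu\to0$ uniformly on them as $r\to0$. Hence $\varphi=(t_1-t)_+(\mu-\mu_0-\varepsilon)_+$ is Lipschitz on $\Omega$ for all $\varepsilon>0$ and $t_1<t_{\max}$. It vanishes at $t=t_0$, and $\mu_t+u\mu_r=0$ by \eqref{eq:mu}. Now (W4) with $Z=-s_-$ gives
\[
\iint_{\Omega\cap\{t<t_1\}}\rho s_-(\mu-\mu_0-\varepsilon)_+\,r^mdr\,dt\leq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:far}
For a global solution there is $\varepsilon>0$ such that $t-T(r)\geq\varepsilon R(t)$ at almost every point where $\rho s_->0$ and $t$ is sufficiently large.
\end{lemma}
\begin{proof}
The total mass and energy are $O(R^d)$. By \eqref{eq:llogl} and Lemma~\ref{lem:cold}, for any $L>\rho_J$ the mass in the shell $(1-\eta)R<r<R$ is at most
\[
L\eta R^d+CR^d/\ln(L/\rho_J).
\]
Choose $L$, and then $\eta\in(0,1/2)$, so that this is less than $\rho_0R^d/(2d)$. For large $t$ we get $\mu>\mu_0$ in the shell from \eqref{eq:mu}, so $\rho s_-=0$ there.

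Next, (W4) with $Z=s$ and \eqref{eq:llogl} give $\int_{R_0}^Rs_+b^mdb\leq CR^d$. Hence $s_+\leq C$ on at least one half of the interval $((1-\eta)R,R)$. By Lemma~\ref{lem:hug} the speed $\sigma$ is bounded on that half. Therefore
\[
t-T((1-\eta)R)=\int_{(1-\eta)R}^R\frac{db}\sigma\geq\varepsilon R.\qedhere
\]
\end{proof}

\section{The Taylor--Zeldovich wave}\label{sec:TZ}
This wave is the solution of \eqref{eq:euler} with $s=0$ that depends only on $\xi=r/t$ and takes the Jouguet state at $\xi=D$. We parametrize it by the velocity $w\in[0,u_J]$, and denote its other quantities by $\bar\rho(w)$, $\bar p(w)$, $\bar\theta(w)$, $\bar h(w)$, $\bar c(w)$. With $M=(\xi-w)/\bar c$, the momentum and continuity equations take the form (see \cite[\S130]{LL})
\begin{equation}\label{eq:TZ}
\bar h'=\xi-w=M\bar c,\qquad mw\xi'=\xi(M^2-1),\qquad \xi(u_J)=D,\quad \bar c(u_J)=c_J.
\end{equation}
Consequently $\bar c'=\frac{\gamma-1}2M$ and $\bar\rho'/\bar\rho=M/\bar c$. For $d=1$ this is the simple wave $M\equiv1$. For $d\geq2$ we also introduce
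\begin{equation}\label{eq:jzeta}
j(w)=\Big(\frac{\bar\rho w}{\rho_Ju_J}\Big)^{1/m},\qquad \zeta(w)=\frac{j\xi}D.
\end{equation}
By \eqref{eq:TZ} these functions satisfy
\begin{equation}\label{eq:jzeta2}
\frac{j'}j=\frac{1+Mw/\bar c}{mw},\qquad \frac{\zeta'}\zeta=\frac{M\xi}{mw\bar c}.
\end{equation}

\begin{proposition}\label{prop:TZ}
The solution of \eqref{eq:TZ} extends continuously to $[0,u_J]$ and has the following properties.
\begin{itemize}
\item[(T1)] The functions $\xi$, $\bar c$, $\bar\rho$ increase, $M\geq1$, $\bar c\geq\gamma w$, and $\xi(0)=\bar c(0)=:c_*>0$.
\item[(T2)] $\xi'\geq k(u_J-w)$.
\item[(T3)] If $d\geq2$, then $\zeta\leq(w/u_J)^{1/m}$ and $2\bar c(M-1)\geq(\gamma+1)\zeta^2(u_J-w)$.
\end{itemize}
\end{proposition}
\begin{proof}
For $d=1$ we have $\bar c=c_J-\frac{\gamma-1}2(u_J-w)$ and $\xi=w+\bar c$, so everything follows from \eqref{eq:CJ}.

Let $d\geq2$. We solve \eqref{eq:TZ} in the direction of decreasing $w$. The function $g=\xi-w-\bar c=\bar c(M-1)$ satisfies
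\begin{equation}\label{eq:g}
g'=\frac{\nu g}w-1-\frac{\gamma-1}2M,\qquad \xi'=\frac{\nu g}w,\qquad \nu=\frac{\xi(M+1)}{m\bar c}.
\end{equation}
We have $g(u_J)=0$, and $g'<0$ at every zero of $g$. Hence $g>0$ for $w<u_J$. So $\xi$, $\bar c$, $\bar\rho$ are increasing, $\xi\leq D$, and
\[
\bar c^2\geq F(w):=c_J^2-(\gamma-1)\int_w^{u_J}(D-x)\,dx.
\]
By \eqref{eq:CJ},
\[
F(w)\geq F(0)=c_J\big(c_J-(\gamma-1)u_J\big)-\tfrac{\gamma-1}2u_J^2\geq\tfrac{\gamma+1}2u_J^2.
\]
Thus the solution exists on $(0,u_J]$ and has a limit at $0$ with $\bar c(0)>0$. Since $\xi'$ is integrable, \eqref{eq:g} forces $g(0)=0$. The function $F-\gamma^2w^2$ is concave and nonnegative at both ends of $[0,u_J]$, so $\bar c\geq\gamma w$. This proves (T1).

The first inequality in (T3) follows from $\bar\rho\leq\rho_J$ and $\xi\leq D$. By \eqref{eq:jzeta2} we have $\nu/w\leq2\zeta'/\zeta$. Then \eqref{eq:g} gives
\[
(g/\zeta^2)'\leq-\tfrac{\gamma+1}2\zeta^{-2}\leq-\tfrac{\gamma+1}2,
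\]
and integration from $w$ to $u_J$ yields the second inequality.

The function $\nu$ lies between two positive constants, so (T3) implies (T2) on $[u_J/2,u_J]$. By \eqref{eq:g}, the ratio $g/w$ decreases wherever it is less than $1/\sup\nu$. Hence on $(0,u_J/2]$ it is at least the smaller of $1/\sup\nu$ and its value at $u_J/2$. This completes the proof of (T2).
\end{proof}

We denote by $W$ the inverse function of $\xi$, continued by $0$ for $\xi\leq c_*$ and by $u_J$ for $\xi\geq D$. The Taylor--Zeldovich wave is given by $w=W(r/t)$, $r\leq Dt$. By (T2), $W$ is H\"older continuous with the exponent $1/2$ and Lipschitz away from $\xi=D$.

\section{Relative energy inequality}\label{sec:rel}
\subsection{Relative energy}
For a state $U$ and a number $w\in[0,u_J]$ put $v=u-w$ and
\begin{equation}\label{eq:E}
\E(U|w)=E-w\rho u+\big(\tfrac12w^2-\bar h\big)\rho-\bar\theta\rho s+\bar p=\tfrac12\rho v^2+\I.
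\end{equation}
The internal part $\I$ satisfies
\begin{equation}\label{eq:I1}
(\gamma-1)\I=p-\bar p-\bar c^2\mathcal N,\qquad \mathcal N=\rho-\bar\rho+\rho s/c_p.
\end{equation}
For $\rho>0$ let $A=\ln(\theta/\bar\theta)$ and $B=\ln(\bar\rho/\rho)$. Then $s=c_vA+B$, and
\begin{equation}\label{eq:I2}
\I=\rho\bar\theta\big(c_v\Psi(A)+\Psi(B)\big),\qquad \Psi(x)=e^x-1-x.
\end{equation}
For $\rho=0$ we have $\I=\bar p$. So $\E\geq0$, with equality only at $U=(\bar\rho,w,0)$.

\begin{lemma}\label{lem:alg}
For all $U$, all $w,w_1\in[0,u_J]$ and all $a\geq0$ we have
\begin{gather}
a\bar\theta\rho-\I\leq\bar p\,(e^a-1),\label{eq:a1}\\
|\rho-\bar\rho|+|\rho v|+|\rho s|+|p-\bar p|\leq C(\E+\sqrt\E),\label{eq:a2}\\
\E(U|w_1)\leq C\big(\E(U|w)+|w-w_1|^2\big).\label{eq:a3}
\end{gather}
If $s\geq0$, then also
\begin{equation}\label{eq:a4}
\rho\,(\bar cs/c_p)^2\leq2(\gamma-1)\I.
\end{equation}
\end{lemma}
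\begin{proof}
By \eqref{eq:I2}, $\I\geq\bar\theta(\rho\ln(\rho/\bar\rho)-\rho+\bar\rho)$. Maximizing over $\rho$, we get \eqref{eq:a1}. The same bound gives $|\rho-\bar\rho|\leq C(\I+\sqrt\I)$, and so $\rho\leq C(1+\E)$. Further, $|\rho v|\leq\sqrt{2\rho\E}$. Since $|x|\leq C(\Psi(x)+\sqrt{\Psi(x)})$, we have $|\rho s|\leq C(\I+\sqrt{\rho\I})$. With \eqref{eq:I1} this proves \eqref{eq:a2}.

The difference $\E(U|w_1)-\E(U|w)$ is an affine function of $(\rho,\rho u,\rho s)$. Its coefficients are $O(|w-w_1|)$, and its value at $U=(\bar\rho(w),w,0)$ is $O(|w-w_1|^2)$. Thus \eqref{eq:a3} follows from \eqref{eq:a2}.

Finally, for $s\geq0$ the convexity of $\Psi$ gives $\I\geq c_p\rho\bar\theta\Psi(s/c_p)\geq\rho\bar\theta s^2/(2c_p)$. This is \eqref{eq:a4}, because $(\gamma-1)\bar\theta=\bar c^2/c_p$.
\end{proof}

\subsection{Comparison flows}
\begin{definition}
A continuous function $w\colon\Omega\to[0,u_J]$ is a \emph{comparison flow} if:
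\begin{itemize}
\item $w=0$ for $r\leq c_*t$, and $w=u_J$ for $r=R(t)$;
\item $\min(w,u_J-\varepsilon)$ is locally Lipschitz for every $\varepsilon>0$;
\item $w_t\leq0$, $w_r\geq0$ and $(M^2-1)w_r\leq mw/r$ almost everywhere in $\{w<u_J\}$.
\end{itemize}
Its errors in the momentum and continuity equations are
\[
f_1=w_t+ww_r+\bar h_r=w_t+\xi w_r,\qquad f_2=\bar h_t+w\bar h_r+\bar c^2\dv w.
\]
Here and below $\xi$, $M$ and the barred quantities are evaluated at $w(t,r)$. We write
\[
N(t)=\int_0^{R(t)}\E(U|w)\,r^mdr.
\]
\end{definition}

\begin{proposition}\label{prop:rel}
Let $w$ be a comparison flow and let $\chi(t)$ be a positive smooth function. Then for almost every $t_1$
\begin{equation}\label{eq:rel}
\chi N\Big|_{t_0}^{t_1}+\rho_0\int_{R_0}^{R(t_1)}\chi(T(b))\,\Lambda\,b^mdb\leq\int_{t_0}^{t_1}\!\!\int_0^R(\chi\RR+\chi'\E)\,r^mdr\,dt,
\end{equation}
where the function $\RR$ satisfies
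\begin{equation}\label{eq:R1}
\RR\leq-kw_r\E+Cw_r\rho s_-^2-\rho vf_1-\mathcal Nf_2.
\end{equation}
The constants $k$ and $C$ depend only on $d$ and the media. Almost everywhere on the set $\{w=u_J\}$ we also have
\begin{equation}\label{eq:R2}
\RR\leq mu_Jp_J/r.
\end{equation}
\end{proposition}
\begin{proof}
We test the mass equation with $\frac12w^2-\bar h$, the momentum equation with $w$, and (W4) for $Z=s$ with $\bar\theta$. Each of these functions is multiplied by $\chi$ and by a cutoff at the time $t_1$. This is allowed, because by monotonicity the Lipschitz truncations of $w$ converge to $w$ uniformly and in $W^{1,1}$ on compact time intervals, and $Y$ is bounded where $w\neq0$. We combine the results, as in \eqref{eq:E}, with the energy inequality and with the identity
\[
\frac d{dt}\int_0^R\bar p\,r^mdr=\int_0^R(\bar p_t+w\bar p_r+\bar p\dv w)\,r^mdr+p_J(\sigma-u_J)R^m.
\]
We obtain
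\[
\chi N\Big|_{t_0}^{t_1}\leq\int_{t_0}^{t_1}\Big(\chi\B R^m+\int_0^R(\chi\RR+\chi'\E)\,r^mdr\Big)dt,
\]
where
\begin{align*}
\B&=\rho_0\sigma\big(e_0+\tfrac12u_J^2-h_J-\theta_Js_+\big)+p_0u_J+p_J(\sigma-u_J),\\
\RR&=-\rho v(w_t+uw_r)-(p-\bar p)\dv w-\rho\Big(1+\frac s{c_p}\Big)(\bar h_t+u\bar h_r)+\bar p_t+w\bar p_r.
\end{align*}
From \eqref{eq:RH} and \eqref{eq:CJ} we find $e_0+\frac12u_J^2-h_J=-\theta_0-c_Ju_J$ and $p_J=p_0+\rho_0Du_J$. Therefore
\[
\B=\rho_0u_J^2(\sigma-D)-\rho_0\sigma\theta_Js_+=-\rho_0\sigma\Lambda,
\]
and \eqref{eq:rel} follows after the substitution $b=R(t)$.

On $\{w=u_J\}$ the derivatives of $w$ vanish almost everywhere. There $\RR=-(p-p_J)mu_J/r$, which gives \eqref{eq:R2}. In general, using $d\bar p=\bar\rho\,d\bar h$, $\bar h_r=M\bar cw_r$ and \eqref{eq:I1}, we rewrite $\RR$ as
\[
\RR=-w_r\rho v^2-(\gamma-1)\I\dv w-\frac{M\bar c}{c_p}w_r\rho sv-\rho vf_1-\mathcal Nf_2.
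\]
By the definition of a comparison flow, $\dv w\geq M^2w_r$. If $s\geq0$, then \eqref{eq:a4} gives
\[
\frac{M\bar c}{c_p}\rho|sv|\leq\frac1{\sqrt2}\big(\rho v^2+M^2(\gamma-1)\I\big).
\]
If $s<0$, the left-hand side is at most $\frac12\rho v^2+C\rho s_-^2$. In both cases \eqref{eq:R1} follows.
\end{proof}

\begin{remark}
For planar rarefaction waves the good sign of the quadratic part of $\RR$ is known from \cite{CFL,FKV}, and the last step of the proof follows the same idea. The term with $\Lambda$ is specific to detonations. By Lemma~\ref{lem:hug}, an overdriven front of any strength dissipates the energy relative to the Jouguet state.
\end{remark}

\section{Large-time behaviour}\label{sec:main}
\subsection{The Jouguet flow behind an arbitrary front}
For $d=1$ we define the \emph{Jouguet flow} by $w=W(r/t)$. It is a comparison flow with $f_1=f_2=0$.

Let $d\geq2$. We require only the continuity equation
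\[
(r^m\bar\rho(w))_t+(r^m\bar\rho(w)w)_r=0,
\]
with $w=u_J$ on the whole front. This is a scalar law of the kinematic wave type \cite{LW}, and its flux $r^m\bar\rho w$ is constant along the characteristics. Following \cite{MR}, we use the state as the parameter on them. The characteristic that leaves the front at the radius $b$ is then
\begin{equation}\label{eq:char}
r=\frac b{j(w)},\qquad t=T(b)+\frac bD\Big(\frac1{\zeta(w)}-1\Big),\qquad 0<w\leq u_J.
\end{equation}
We take \eqref{eq:char}, together with $w=0$ for $r\leq c_*t$, as the definition of the Jouguet flow $w(t,r)$. Denote
\[
\tau=\frac r\xi=\frac b{D\zeta},\qquad y=z(b)\zeta\in[0,1),\qquad G=M^2-1+y\Big(1+\frac{Mw}{\bar c}\Big).
\]
Note that $G=(1-y)(M^2-1)+yM\xi/\bar c$. From the two expressions for $G$, and from \eqref{eq:lead} and \eqref{eq:char}, we get
\begin{equation}\label{eq:G}
G\geq M^2-1,\qquad G\geq\frac{yM\xi}{\bar c},\qquad \frac{T(b)}\zeta\leq t\leq\tau.
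\end{equation}

\begin{lemma}\label{lem:flow}
The curves \eqref{eq:char} with $b>0$ cover the area $c_*t<r\leq R(t)$ exactly once. The Jouguet flow is a comparison flow, and $w(t_0,r)=W(r/t_0)$. Almost everywhere in this area
\begin{equation}\label{eq:f}
w_r=\frac{mw(1-y)}{rG},\qquad f_1=-\frac{mwy}{\tau G},\qquad f_2=0,\qquad dr\,dt=\frac{\tau G}{mwj}\,db\,dw.
\end{equation}
\end{lemma}
\begin{proof}
Eliminating $b$ from \eqref{eq:char} with the help of \eqref{eq:lead}, we obtain
\[
t=\mathsf t(r,w):=\frac r{\xi(w)}-\frac1D\int_0^{rj(w)}z\,db'.
\]
As $w$ grows from $0$ to $u_J$, this continuous function strictly decreases from $r/c_*$ to $T(r)$. Hence $w(t,r)$ is uniquely defined, is continuous, and has the required boundary values. For $r\leq R_0$ the integral vanishes, so $w=W(r/t)$ there.

By \eqref{eq:TZ} and \eqref{eq:jzeta2},
\[
\mathsf t_r=\frac{1-y}\xi,\qquad -\mathsf t_w=\frac{r\xi'}{\xi^2}+\frac{zb}D\,\frac{j'}j=\frac{\tau G}{mw}.
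\]
In particular, $0\leq\mathsf t_r\leq1/c_*$, and $-\mathsf t_w\geq kr(u_J-w)$ by (T2). So the truncations of $w$ are locally Lipschitz, and the map \eqref{eq:char} is locally bi-Lipschitz for $0<w<u_J$. The absolute value of its Jacobian is $|\mathsf t_w|/j$.

The relations $w_t=1/\mathsf t_w$ and $w_r=-\mathsf t_r/\mathsf t_w$ give the formulas for $w_r$ and $f_1$. The inequality $(M^2-1)w_r\leq mw/r$ follows from \eqref{eq:G}. Finally,
\[
f_2=\frac{mw\bar c^2}{rG}\Big(-\frac{M\xi}{\bar c}+(1-y)\Big(1+\frac{Mw}{\bar c}\Big)+G\Big)=0,
\]
because $M\xi/\bar c=M^2+Mw/\bar c$.
\end{proof}

\subsection{The error of the Jouguet flow}
We apply \eqref{eq:rel} with the weight $\chi=t^{-m}$, which decays more slowly than the inverse volume $t^{-d}$. The next lemma is the central estimate of the paper. It requires no smallness of $z$.

\begin{lemma}\label{lem:cost}
Let $d\geq2$ and let $w$ be the Jouguet flow. Then for all $t_1\in(t_0,t_{\max})$
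\[
\int_{t_0}^{t_1}\!\!\int_0^Rt^{-m}\Big(-\rho vf_1-\frac mt\E\Big)r^mdr\,dt\leq\frac9{10}\,\rho_0\int_{R_0}^{R(t_1)}\Big(\frac b{T(b)}\Big)^m\Lambda\,db.
\]
\end{lemma}
\begin{proof}
First we eliminate the unknown solution. By (T1) we have $\xi\geq(\gamma+1)w$. Then \eqref{eq:G} and \eqref{eq:f} give
\[
|f_1|\leq\frac{mw\bar c}{\tau M\xi}\leq\frac{m\bar c}{(\gamma+1)t},\qquad
a:=\frac{t^2f_1^2}{2m^2\bar\theta}\leq\frac\gamma{2(\gamma+1)^2}\leq\frac18.
\]
For such $a$ we have $e^a-1\leq1.07\,a$. Maximizing over $v$ and using \eqref{eq:a1}, we get
\begin{equation}\label{eq:elim}
-\rho vf_1-\frac mt\E\leq\frac mt(a\bar\theta\rho-\I)\leq1.07\,\frac{t\bar\rho f_1^2}{2m}.
\end{equation}

Now we pass to the variables $(b,w)$. Only $R_0\leq b\leq R(t_1)$ contribute, since $f_1=0$ for $b<R_0$ and $T(b)\leq t$. We use \eqref{eq:f}, the identities $\bar\rho wr^m=\rho_Ju_Jb^m$ and $\tau j=b/\xi$, and the bound
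\[
t^{1-m}\leq T^{1-m}\zeta^{m-1}\leq T^{-m}\,\frac bD\,\zeta^{m-1},\qquad T=T(b),
\]
which follows from \eqref{eq:G} and \eqref{eq:lead}. Since $\rho_J/D=\rho_0/c_J$, this yields
\begin{equation}\label{eq:change}
\begin{aligned}
t^{1-m}\,\frac{\bar\rho f_1^2}{2m}\,r^mdr\,dt&=t^{1-m}\,\frac{\rho_Ju_Jb^{m-1}}2\,\frac{\xi y^2}G\,db\,dw\\
&\leq\Big(\frac bT\Big)^m\frac{\rho_0u_J}{2c_J}\,\frac{\xi y^2\zeta^{m-1}}G\,db\,dw.
\end{aligned}
\end{equation}
We multiply the two lower bounds for $G$ in \eqref{eq:G} and apply (T3):
\[
G^2\geq2(M-1)\frac{y\xi}{\bar c}\geq(\gamma+1)(u_J-w)\frac{\zeta^2y\xi}{\bar c^2}.
\]
Recall that $y=z\zeta$, $\bar c\leq c_J$ and $\xi\leq D$. Also $\zeta^{m-1/2}\leq(w/u_J)^{1/2}$ by (T3), because $m\geq1$. Hence
\[
\frac{\xi y^2\zeta^{m-1}}G\leq\frac{\bar c\sqrt\xi\,z^{3/2}\zeta^{m-1/2}}{\sqrt{(\gamma+1)(u_J-w)}}
\leq c_Jz^{3/2}\sqrt{\frac D{(\gamma+1)u_J}}\,\sqrt{\frac w{u_J-w}}.
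\]
The integral of the last factor over $(0,u_J)$ equals $\pi u_J/2$. So the integral of \eqref{eq:change} with respect to $w$ is at most $\frac\pi4\rho_0(b/T)^mKz^{3/2}\,db$. It remains to use \eqref{eq:elim}, Lemma~\ref{lem:hug} and the inequalities
\[
1.07\cdot\frac\pi4<0.841<0.848<\frac9{10}\cdot\frac{2\sqrt2}3.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lyap}
Let $d\geq1$, let $(R,U)$ be an admissible solution, and let $w$ be its Jouguet flow. Then for almost every $t_1\in(t_0,t_{\max})$
\begin{equation}\label{eq:lyap}
\frac{N(t_1)}{t_1^m}+\frac{\rho_0D^m}{10}\int_{R_0}^{R(t_1)}\Lambda\,db\leq\frac{N(t_0)}{t_0^m}+C\int_{t_0}^{t_1}\!\!\int_0^Rt^{-m}w_r\rho s_-^2\,r^mdr\,dt.
\end{equation}
If $s^{in}\geq0$, the last term vanishes, and on the whole interval of existence
\begin{equation}\label{eq:explicit}
\int_{R_0}^{R(t)}\Big(1-\frac D\sigma\Big)^{3/2}db\leq\frac{11}{\rho_0KR_0^m}\int_0^{R_0}\E\big(U^{in}\,\big|\,W(Dr/R_0)\big)\,r^mdr.
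\end{equation}
\end{theorem}
\begin{proof}
Take $\chi=t^{-m}$ in \eqref{eq:rel} and use \eqref{eq:R1} with $f_2=0$. For $d=1$ we also have $f_1=0$. For $d\geq2$ we apply Lemma~\ref{lem:cost}. Since $b/T(b)\geq D$, we arrive at \eqref{eq:lyap}. The second assertion follows from Lemmas~\ref{lem:cold} and~\ref{lem:hug}.
\end{proof}

\begin{corollary}\label{cor:first}
Every global admissible solution satisfies $R(t)/t\to D$. For large $t$ we have $\rho s_-=0$ almost everywhere in the area $r>c_*t$.
\end{corollary}
\begin{proof}
We claim that $w_r\leq C/t$ almost everywhere on the set where $\rho s_->0$ and $t$ is large. For $d=1$ this holds at all points. Let $d\geq2$ and $w>0$. Since $b\leq r$, Lemma~\ref{lem:far} and \eqref{eq:char} give
\[
\frac bD\Big(\frac1\zeta-1\Big)=t-T(b)\geq\varepsilon R\geq\varepsilon b.
\]
So $\zeta$ is separated from $1$, and $w$ is separated from $u_J$. By \eqref{eq:TZ} and (T2),
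\[
w_r\leq\frac{mw}{r(M^2-1)}=\frac\xi{r\xi'}\leq\frac Ct.
\]

By Lemma~\ref{lem:cold} we now have $\int_0^Rw_r\rho s_-^2r^mdr\leq C/t$ for large $t$. On bounded time intervals this integral is bounded by (W2). Thus \eqref{eq:lyap} gives
\[
N(t)=O(t^m\ln t),\qquad \int_0^{R(t)}z^{3/2}\,db=O(\ln t).
\]
By \eqref{eq:lead} and the H\"older inequality, $0\leq R-Dt\leq CR^{1/3}(\ln R)^{2/3}$. This proves the first assertion. Next, \eqref{eq:a2} gives
\[
\int_0^{c_*t}|\rho-\bar\rho(0)|\,r^mdr\leq C\big(N+\sqrt{t^dN}\big)=o(t^d).
\]
Hence $\mu(t,c_*t)>\mu_0$ for large $t$, and Lemma~\ref{lem:cold} yields the second assertion.
\end{proof}

\subsection{Convergence to the Taylor--Zeldovich wave}
We now know that the lead $\phi(t)=R(t)-Dt$ of the front is $o(t)$. This allows us to remove the weight $t^{-m}$ by shifting the Taylor--Zeldovich wave slowly. For $\delta\in(0,1)$ denote
\[
\psi(t)=\min_{t_0\leq t'\leq t}\big(\phi(t')+\delta(t-t')\big),\qquad \ell(x)=\min(x,x^{3/2}).
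\]
Since $\phi$ is nondecreasing and $\phi(t_0)=0$, we have $0\leq\psi\leq\phi$ and $0\leq\dot\psi\leq\delta$. On the open set $O=\{\psi<\phi\}$ we have $\dot\psi=\delta$, and outside it $\dot\psi=\dot\phi$ almost everywhere.

\begin{lemma}\label{lem:shift}
For a global solution there is a constant $C_\delta$ such that for all $t_1$
\[
\int_{t_0}^{t_1}t^m\dot\psi^2\,dt\leq C_\delta+2^{m+2}\sqrt\delta\int_{t_0}^{t_1}t^m\ell(\dot\phi)\,dt.
\]
\end{lemma}
\begin{proof}
Outside $O$ we have $\dot\psi^2\leq\sqrt\delta\,\ell(\dot\phi)$. Let $(\alpha,\beta)$ be a component of $O\cap(t_0,t_1)$. Then $\phi(\alpha)=\psi(\alpha)$, so $\phi(\beta)-\phi(\alpha)\geq\delta(\beta-\alpha)$. Since $\ell(x)\geq\sqrt{\delta/2}\,(x-\delta/2)$ for $x\geq0$, we obtain
\[
\int_\alpha^\beta\ell(\dot\phi)\,dt\geq(\delta/2)^{3/2}(\beta-\alpha)\geq\frac1{4\sqrt\delta}\int_\alpha^\beta\dot\psi^2\,dt.
\]
Moreover, $\delta(\beta-\alpha)\leq\phi(\beta)=o(\beta)$. Hence $\beta\leq2\alpha$ as soon as $\beta$ exceeds a threshold independent of $t_1$. On such components the weight $t^m$ changes by a factor of at most $2^m$. The other components lie in a fixed bounded interval and contribute at most $C_\delta$.
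\end{proof}

\begin{theorem}\label{thm:main}
Let (G1)--(G2) hold, let $d\geq1$, and let $(R,U)$ be a global admissible solution with an arbitrary igniter. Then the following is true.
\begin{enumerate}
\item The total overdrive is finite:
\[
\int_{R_0}^\infty\Big(1-\frac D\sigma\Big)^{3/2}b^{d-1}\,db<\infty.
\]
\item If $d=1$, then $R(t)=Dt+o(t^{1/3})$, and we put $t_\infty=0$. If $d\geq2$, there is $t_\infty\geq0$ such that
\[
0\leq D(t+t_\infty)-R(t)=o(t^{1-2d/3}).
\]
\item For the Taylor--Zeldovich wave $w_\infty=W(r/(t+t_\infty))$ we have
\[
\operatorname*{ess\,sup}_{t>t_0}\int_0^{R(t)}\E(U|w_\infty)\,r^{d-1}dr<\infty.
\]
In particular, for almost every $t$
\[
\frac1{R^d}\int_0^R\big(|\rho-\bar\rho(w_\infty)|+\rho|u-w_\infty|+|p-\bar p(w_\infty)|\big)\,r^{d-1}dr\leq Ct^{-d/2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. Put $P=Dt+\psi$ and $w=W(Dr/P)$. For $d=1$ we use $\psi\equiv0$ here. We have $Dt\leq P\leq R$. At the points where $0<w<u_J$ we have $\xi=Dr/P$, and by \eqref{eq:TZ}
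\[
(M^2-1)w_r=\frac{mw}r,\qquad f_1=-\frac{\dot\psi}D\,\xi w_r,\qquad f_2=M\bar cf_1.
\]
So $w$ is a comparison flow. By Corollary~\ref{cor:first}, $w_r\rho s_-^2=0$ for large $t$. For such $t$, for $r<P$ and for sufficiently small $\delta$, the estimates \eqref{eq:R1} and \eqref{eq:a2} give
\[
\RR\leq w_r\big(-k\E+C\dot\psi(\E+\sqrt\E)\big)\leq C\dot\psi^2w_r.
\]
By \eqref{eq:R2}, the interval $P<r<R$ contributes at most $u_Jp_J(R^m-P^m)$ to the integral of $\RR r^m$. This quantity vanishes if $d=1$ or $t\notin O$. Otherwise it is $o(t^m)$, and thus it is less than $\delta^2t^m=\dot\psi^2t^m$ for large $t$. Altogether, for large $t$
\[
\int_0^R\RR\,r^mdr\leq C_1t^m\dot\psi^2,
\]
where $C_1$ does not depend on $\delta$. On bounded time intervals the integral is bounded from above by (W2).

The expression $\sigma z^{3/2}=\dot\phi^{3/2}/\sqrt{D+\dot\phi}$ lies between two positive multiples of $\ell(\dot\phi)$. Therefore \eqref{eq:rel} with $\chi=1$ and Lemma~\ref{lem:hug} yield
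\[
N(t_1)+k\int_{t_0}^{t_1}t^m\ell(\dot\phi)\,dt\leq C_\delta+C_1\int_{t_0}^{t_1}t^m\dot\psi^2\,dt,
\]
with $k$ independent of $\delta$. We fix $\delta$ so small that $2^{m+2}C_1\sqrt\delta\leq k/2$. By Lemma~\ref{lem:shift},
\begin{equation}\label{eq:final}
\operatorname*{ess\,sup}_{t>t_0}N(t)<\infty,\qquad \int_{t_0}^\infty t^m\ell(\dot\phi)\,dt<\infty.
\end{equation}
Since $R=O(t)$, the first assertion follows.

2. Note that $x\leq\ell(x)+\ell(x)^{2/3}$. By the H\"older inequality, for $t_2>t_1$
\[
\phi(t_2)-\phi(t_1)\leq\frac{\omega(t_1)}{t_1^m}+\omega(t_1)^{2/3}\Big(\int_{t_1}^{t_2}t^{-2m}dt\Big)^{1/3},\qquad
\omega(t_1)=\int_{t_1}^\infty t^m\ell(\dot\phi)\,dt.
\]
By \eqref{eq:final}, $\omega(t_1)\to0$ as $t_1\to\infty$. For $m=0$ this gives $\phi(t)=o(t^{1/3})$. For $m\geq1$ it shows that $\phi$ has a finite limit $Dt_\infty$, and that $Dt_\infty-\phi(t)=o(t^{(1-2m)/3})$. This is the second assertion.

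3. For $d=1$ we have $w=w_\infty$, and the bound is contained in \eqref{eq:final}. Let $d\geq2$. For large $t$ we have $\psi(t)\geq\min(\phi(t/2),\delta t/2)=\phi(t/2)$. Hence
\[
\Delta:=Dt_\infty-\psi(t)=o(t^{1-2d/3}).
\]
The arguments of $W$ in $w$ and $w_\infty$ differ by $O(\Delta/t)$. The H\"older continuity of $W$ gives $|w-w_\infty|\leq C(\Delta/t)^{1/2}$, and its monotonicity gives $\int_0^R|w-w_\infty|\,dr\leq C\Delta$. Thus
\[
\int_0^R|w-w_\infty|^2r^mdr\leq Ct^d(\Delta/t)^{3/2}\to0.
\]
The bound on the relative energy now follows from \eqref{eq:a3} and \eqref{eq:final}. The last estimate of the theorem follows from \eqref{eq:a2} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Point explosion in a detonating gas}
We call a pair $(R,U)$, defined for all $t>0$, a \emph{point explosion of energy $E_*\geq0$} (compare \cite{Korobeinikov}) if $R(+0)=0$, if
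\[
\int_0^R(\rho-\rho_0)\,r^mdr=0,\qquad \int_0^R(E-\rho_0e_0)\,r^mdr\leq E_*
\]
for almost every $t$, and if for almost every $t_1>0$ its restriction to $t\geq t_1$ becomes an admissible solution after a shift of the clock.

\begin{theorem}\label{thm:point}
Every point explosion satisfies
\[
\int_0^\infty\Big(1-\frac D\sigma\Big)^{3/2}db\leq CE_*^{1/d},\qquad 0\leq R(t)-Dt\leq CE_*^{2/(3d)}R(t)^{1/3},
\]
where $C$ depends only on $d$ and the media. If $E_*=0$, the solution is the Taylor--Zeldovich wave.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cold} starting from the time $t_1$, and let $t_1\to0$. The initial mass tends to zero, so $\rho s_-=0$ almost everywhere. Then $\E\leq C(1+\rho+E)$ by \eqref{eq:E}. Hence \eqref{eq:explicit} gives, for almost every $R_1=R(t_1)$,
\[
\int_0^\infty z^{3/2}\,db\leq R_1+CR_1^{-m}(E_*+R_1^d).
\]
Letting $R_1$ decrease to $E_*^{1/d}$, we obtain the first estimate. The second follows from $R-Dt=\int_0^Rz\,db$ and the H\"older inequality.

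If $E_*=0$, then $R=Dt$. No shift of the clock is needed, and the Jouguet flow is $W(r/t)$. Now \eqref{eq:lyap} gives $t^{-m}N(t)\leq t_1^{-m}N(t_1)\leq Ct_1$ for almost all $t_1<t$. Therefore $N=0$.
\end{proof}

\subsection{An entropy spot in the core}
Take the Taylor--Zeldovich wave for $t\geq t_0$. In the ball $r<c_*t_0$, where the gas is at rest, replace the entropy by any bounded function $s(r)$ that is nonzero on a set of positive measure. Keep $u=0$ and $p=\bar p(0)$ there. The result is a global admissible solution with $R=Dt$, and its relative energy is a positive constant. So the boundedness in part 3 of Theorem~\ref{thm:main} cannot be improved to decay.

\end{document}
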